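\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\sH{{\mathcal H}}
\def\sG{{\mathcal G}}
\def\sL{{\mathcal L}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf A short proof of the boundary Harnack principle\\ for subordinate killed L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z^D$ be a subordinate Brownian motion $Z$ killed outside an open set $D\subset\R^d$, and let $Y^D$ be its time change by an independent subordinator $T$. Kim, Song and Vondra\v{c}ek proved that, in a bounded $C^{1,1}$ open set, $Y^D$ satisfies the scale invariant boundary Harnack principle with explicit decay rate if the lower scaling index of $T$ exceeds $1/2$.

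We give a short proof of this theorem which uses no estimate of the Green function or the jumping kernel of $Y^D$, no Harnack inequality and no box argument. The overshoot of $T$ turns a harmonic function of $Y^D$ into a space-time harmonic function of $Z$. Stopping $Z$ at one suitable jump then bounds the function by moments of exit times of $Z$. The same argument gives the Carleson estimate, now in every open set, and the failure of the boundary Harnack principle when $T$ is stable of index at most $1/2$.
\end{abstract}

\section{Introduction}\label{s:intro}

The fractional Laplacian has many versions in an open set $D\subset \R^d$, because taking a fractional power does not commute with imposing a Dirichlet condition. The operators
$$
-\big((-\Delta)^{\delta}_{\ |D}\big)^{\gamma},\qquad \gamma,\delta\in(0,1),
$$
lie between the restricted version ($\gamma=1$) and the spectral one ($\delta=1$). Such an operator generates the process $Y^D_t=Z^D_{T_t}$, where $Z^D$ is an isotropic $2\delta$-stable process $Z$ killed on leaving $D$, and $T$ is an independent $\gamma$-stable subordinator.

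The boundary theory of $Y^D$ is due to Kim, Song and Vondra\v{c}ek \cite{KSV}. They allow $Z$ to have characteristic exponent $\phi(|\xi|^2)$ and $T$ to have Laplace exponent $\psi$, where $\phi$ and $\psi$ are complete Bernstein functions with weak scaling at infinity. Let $\gamma_1$ be the lower scaling index of $\psi$, let $\Phi(r)=1/\phi(r^{-2})$, and let $\delta_D(x)$ be the distance from $x$ to $D^c$. Their boundary Harnack principle (BHP), \cite[Theorem 7.5]{KSV}, concerns a bounded $C^{1,1}$ open set $D$, a point $Q\in\partial D$, and a function $f\ge0$ that is harmonic for $Y^D$ in $D\cap B(Q,r)$ and tends to zero at $\partial D\cap B(Q,r)$. It says that if $\gamma_1>1/2$, then
\begin{equation}\label{e:intro-bhp}
\frac{f(x)}{\Phi(\delta_D(x))^{1/2}}\le C\,\frac{f(y)}{\Phi(\delta_D(y))^{1/2}},\qquad x,y\in D\cap B(Q,r/2).
\end{equation}
They also prove a Carleson estimate with no restriction on $\gamma_1$ \cite[Theorem 5.5]{KSV}, and show that the BHP is false for $\psi(\lambda)=\lambda^\gamma$, $\gamma\le1/2$ \cite[Section 9]{KSV}.

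Our aim is a simple proof of \eqref{e:intro-bhp} in the same generality. The other two results come with it. Write $\tau_U$ for the exit time of $Z$ from $U$. We show in Theorem \ref{t:moments} that, in an arbitrary open set $D$, there is a number $N=N(f)$ such that
\begin{equation}\label{e:intro-moments}
C^{-1}N\,\E_x\Big[1\wedge\Big(\frac{\tau_{D\cap B(Q,3r/4)}}{\Phi(r)}\Big)^{2}\Big]\le f(x)\le
CN\,\E_x\Big[1\wedge\Big(\frac{\tau_D}{\Phi(r)}\Big)^{\gamma_1}\Big]
\end{equation}
on $D\cap B(Q,3r/4)$. The Carleson estimate follows at once. In a $C^{1,1}$ open set, $\P_x(\tau_D>t)$ is of order $1\wedge(\Phi(\delta_D(x))/t)^{1/2}$. Both expectations in \eqref{e:intro-moments} are therefore of order $(\Phi(\delta_D(x))/\Phi(r))^{1/2}$ as soon as $\int_0^1t^{\gamma_1-3/2}dt<\infty$. This gives \eqref{e:intro-bhp} and explains the threshold $1/2$.

The proof of \eqref{e:intro-moments} has two steps. First, let $O_t$ be the overshoot of $T$ over the level $t$, and let $u(t,y)=\E_yf(Z^D_{O_t})$. Then $f(x)=\E_xu(\sigma,Z_\sigma)$ for stopping times $\sigma$ of $Z$ up to its exit from the region where $f$ is harmonic. This moves the problem from $Y^D$, whose jumping kernel degenerates at $\partial D$, to the L\'evy process $Z$. Second, we stop $Z$ at a jump that is long compared with its distance to $\partial B(Q,r)$, and apply the L\'evy system formula and Dynkin's formula.

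The proof in \cite{KSV}, which builds on \cite{KSV19}, works with $Y^D$ itself. It passes through Dirichlet heat kernel estimates and the parabolic Harnack inequality for $Z$, a conditional gauge estimate, two Harnack inequalities for $Y^D$, the Carleson estimate, sharp Green function estimates and a box argument. A general theory of stable-like kernels that degenerate at the boundary was later developed in \cite{KSV23, CKSV24, CKSV26}, using barrier functions and box arguments. The paper \cite{CKSV24} covers the case where both $Z$ and $T$ are stable. The uniform BHP of \cite{CC} assumes that the jump measures from nearby points are comparable, which is not true for $Y^D$. None of these results is used here. Besides textbook facts on L\'evy processes and subordination, we quote two things about $Z$: the bounds \eqref{e:j} on its L\'evy density, and the survival probability bounds \eqref{e:surv-up}--\eqref{e:surv-low}. Neither involves $T$.

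Several of our ingredients have antecedents. Functions harmonic for $Y^D$ in the whole of $D$ were related to harmonic functions of $Z^D$ in \cite{GPRSSV, SV06}. The passage of $T$ over an exit time of $Z$ is the main tool of \cite{SV08}, and evolution equations for processes time changed by overshooting are studied in \cite{BT}. Replacing the exit distribution by one with a bounded density is an idea from \cite{Bog, BKK08, BKK15}; the closest to ours is \cite{BKK15}, where a multiplicative functional is used. The form of \eqref{e:intro-moments} is modeled on the approximate factorizations in \cite{BKK08, KSV12}. Weighting by a negative power of the distance to a sphere is familiar from proofs of Harnack inequalities of Krylov--Safonov type, such as the one in \cite{CS}.

Section \ref{s:prelim} contains the setting and the quoted facts. The two steps above are carried out in Sections \ref{s:overshoot} and \ref{s:exit}. We deduce the Carleson estimate in Section \ref{s:ce} and the BHP in Section \ref{s:bhp}, and treat the case $\gamma\le 1/2$ in Section \ref{s:failure}. Sections \ref{s:ce} and \ref{s:failure} are not needed for the BHP.

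As for notation, $a\wedge b$ and $a\vee b$ are the minimum and the maximum, and $|E|$ is the Lebesgue measure of $E$. The letters $c$ and $C$ stand for positive constants that may differ at each occurrence, and $f\asymp g$ means $c^{-1}g\le f\le cg$. Functions on $D$ are set equal to zero on $D^c$ and at the cemetery.

\section{Preliminaries}\label{s:prelim}

Let $d\ge2$. Let $\phi$ and $\psi$ be complete Bernstein functions with $\phi(0+)=\psi(0+)=0$. We assume that there are $a_1,a_2,b_1,b_2>0$, $0<\delta_1\le\delta_2<1$ and $0<\gamma_1\le\gamma_2<1$ such that
\begin{equation}\label{e:scaling}
a_1\lambda^{\delta_1}\le\frac{\phi(\lambda s)}{\phi(s)}\le a_2\lambda^{\delta_2},\qquad
b_1\lambda^{\gamma_1}\le\frac{\psi(\lambda s)}{\psi(s)}\le b_2\lambda^{\gamma_2},\qquad \lambda\ge1,\ s>1.
\end{equation}
After a change of the $a_i$ and $b_i$, these bounds hold for $s$ above any fixed positive number. The function $\Phi(r):=1/\phi(r^{-2})$ is increasing, and $\Phi(\lambda r)\le\lambda^2\Phi(r)$ for $\lambda\ge1$ by concavity of $\phi$.

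Let $Z$ be the L\'evy process in $\R^d$ with characteristic exponent $\phi(|\xi|^2)$, and let $T$ be an independent subordinator with Laplace exponent $\psi$. Given an open set $D\subsetneq\R^d$, we denote by $Z^D$ the process $Z$ killed on leaving $D$, and by $(P^D_t)$ its semigroup, which is symmetric. Put $Y^D_t:=Z^D_{T_t}$ and
$$
\tau_U:=\inf\{t\ge0:Z_t\notin U\},\qquad \eta_U:=\inf\{t\ge0:Y^D_t\notin U\}.
$$

The process $Z$ has a L\'evy density $j(|y|)$ with $j$ decreasing. Its generator is $\sL g(z)={\rm p.v.}\int(g(z+y)-g(z))j(|y|)dy$. For every stopping time $S$ and every Borel $g\ge0$ with $g(t,z,z)=0$, we have the L\'evy system formula
\begin{equation}\label{e:levy}
\E_x\sum_{0<t\le S}g(t,Z_{t-},Z_t)=\E_x\int_0^S\int_{\R^d}g(t,Z_t,y)j(|y-Z_t|)\,dy\,dt.
\end{equation}
Fix $M>0$; constants in this section may depend on it. By \cite{KSV12} (see also \cite[Section 2]{CKS}),
\begin{equation}\label{e:j}
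j(s)\asymp\frac1{s^d\Phi(s)}\quad(s\le M),\qquad j(s)\le cj(s+1)\quad(s\ge1).
\end{equation}
Using the first bound (with $2M+1$ in place of $M$) for $s\le1$ and the second for $s\ge1$, we get
\begin{equation}\label{e:j-shift}
j(s)\le c(1+r/s)^{d+2}j(s+2r),\qquad s>0,\ r\le M.
\end{equation}
Integrating \eqref{e:j} with the help of \eqref{e:scaling} gives
\begin{equation}\label{e:Pi}
\Pi(s):=\int_{|y|>s}j(|y|)\,dy\asymp\frac1{\Phi(s)},\qquad \int_{|y|\le s}|y|^2j(|y|)\,dy\le cs^2\Pi(s),\qquad s\le M.
\end{equation}
If $U$ lies in a ball of radius $r$, then any jump longer than $2r$ takes $Z$ out of $U$. Hence
\begin{equation}\label{e:tail}
\P_x(\tau_U>s+t)\le e^{-\Pi(2r)t}\,\P_x(\tau_U>s),\qquad s,t\ge0.
\end{equation}

\begin{defn}
The open set $D$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if each $Q\in\partial D$ is the origin of an orthonormal coordinate system $(\tilde y,y_d)$ in which $D\cap B(Q,R)=\{y\in B(0,R):y_d>\varphi(\tilde y)\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$, $|\nabla\varphi|\le\Lambda$ and $\nabla\varphi$ is $\Lambda$-Lipschitz.
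\end{defn}

We use the following survival probability bounds of Bogdan, Grzywny and Ryznar. If $D$ is $C^{1,1}$ and $t_0>0$, there is $C=C(d,\phi,R,\Lambda,t_0)$ such that
\begin{equation}\label{e:surv-up}
\P_x(\tau_D>t)\le C\big(\Phi(\delta_D(x))/t\big)^{1/2},\qquad x\in D,\ 0<t\le t_0.
\end{equation}
There is $C_0=C_0(d,\phi,M)\in(0,1)$ such that, for every ball $B$ of radius $s\le M$,
\begin{equation}\label{e:surv-low}
\P_x(\tau_B>t)\ge C_0\Big(1\wedge\frac{\Phi(\delta_B(x))}{t}\Big)^{1/2},\qquad x\in B,\ 0<t\le C_0\Phi(s).
\end{equation}
See \cite[Propositions 5.2 and 6.1, Lemma 6.2]{BGR}. The renewal function in that paper is comparable to $\Phi^{1/2}$, and its condition ({\bf H}) holds because $\phi$ is a complete Bernstein function. One also gets \eqref{e:surv-up} by integrating \cite[Theorem 1.5(ii)]{CKS}.

The subordinator $T$ has a decreasing L\'evy density $\nu$. By \eqref{e:scaling} it is strictly increasing and has no drift. Let $V(dv)$ be its potential measure and $V(t):=V([0,t])$. Define the passage time and the overshoot by
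$$
L_t:=\inf\{s\ge0:T_s\ge t\},\qquad O_t:=T_{L_t}-t.
$$
By \cite[Chapter III, Propositions 1 and 2, Theorem 4]{Ber}, for all $t>0$,
\begin{equation}\label{e:overshoot}
V(t)\asymp\frac1{\psi(1/t)},\qquad \P(O_t\in ds)=\Big(\int_{[0,t]}\nu(t-v+s)\,V(dv)\Big)ds\quad\text{on }[0,\infty).
\end{equation}

\begin{defn}
Let $U\subset D$ be bounded and open. A Borel function $f:D\to[0,\infty)$ is regular harmonic in $U$ if $f(x)=\E_xf(Y^D_{\eta_U})$ for $x\in U$. It is harmonic in $U$ if it is regular harmonic in each open set whose closure lies in $U$. We write $\sH(Q,r)$ for the class of all such $f$ that are harmonic in $D\cap B(Q,r)$ and tend to zero at every point of $\partial D\cap B(Q,r)$.
\end{defn}

By the strong Markov property, regular harmonic functions are harmonic. We need the usual partial converse (cf.\ \cite[Lemma 5.1]{KSV19}) and include its proof.

\begin{lemma}\label{l:regular}
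If $f\in\sH(Q,r)$ and $s<r$, then $f$ is regular harmonic in $U:=D\cap B(Q,s)$.
\end{lemma}
\pf Let $D_n:=\{\delta_D>1/n\}$ and $\eta_n:=\eta_{U\cap D_n}$. For $x\in U$ and large $n$,
$$
f(x)=\E_x[f(Y^D_{\eta_U});\eta_n=\eta_U]+\E_x[f(Y^D_{\eta_n});\eta_n<\eta_U].
$$
The last term is at most $\sup_{U\setminus D_n}f$, which tends to zero by compactness. Since $Z$ is quasi-left continuous, $\tau_{D_n}\uparrow\tau_D$ a.s. On the event $\{Y^D_{\eta_U}\in D\}$ we have $T_{\eta_U}<\tau_D$. So on this event $T_{\eta_U}<\tau_{D_n}$, and hence $\eta_n=\eta_U$, for large $n$. Thus the first term increases to $\E_xf(Y^D_{\eta_U})$. \qed

\section{Harmonic functions and the overshoot}\label{s:overshoot}

The first lemma replaces $Y^D$ by $Z$.

\begin{lemma}\label{l:transfer}
Let $f$ be regular harmonic in a bounded open set $U\subset D$, and put
\begin{equation}\label{e:u}
u(t,y):=\E\big[P^D_{O_t}f(y)\big],\qquad t\ge0,\ y\in\R^d.
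\end{equation}
If $x\in U$ and $\sigma$ is a stopping time of $Z$ with $\sigma\le\tau_U$ $\P_x$-a.s., then $f(x)=\E_xu(\sigma,Z_\sigma)$.
\end{lemma}
\pf Let $L:=L_\sigma$. For $s<L$ we have $T_s<\sigma\le\tau_U$, so $Y^D_s\in U$. Therefore $L\le\eta_U$.

We check that $Y^D$ starts afresh at time $L$. Let $T':=T_{L+\cdot}-T_L$ and $Z':=Z_{T_L+\cdot}-Z_{T_L}$. Given $Z$, the time $L$ is a stopping time of $T$. So $T'$ is a copy of $T$ independent of $(Z,T_L)$, and hence of $Y^D_L$. Given $T$, the time $T_L=\sigma+O_\sigma$ is a stopping time of $Z$, and the path of $Z$ up to this time determines $T'$ and $Y^D_L$. So $Z'$ is a copy of $Z-Z_0$ independent of $(T',Y^D_L)$. Thus, given $Y^D_L=y\in D$, the process $Y^D_{L+\cdot}$ has the law of $Y^D$ under $\P_y$.

The identity $f(y)=\E_yf(Y^D_{\eta_U})$ holds for all $y\in D$, trivially so outside $U$. Since $L\le\eta_U$, it follows that
$$
f(x)=\E_xf(Y^D_{\eta_U})=\E_xf(Y^D_L)=\E_xf(Z^D_{\sigma+O_\sigma}).
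$$
Now condition on $T$ and apply the strong Markov property of $Z$ at $\sigma\le\tau_D$. \qed

The next lemma is the only place where the index $\gamma_1$ enters. Its inequalities are understood in $[0,\infty]$.

\begin{lemma}\label{l:A}
For every $t_0>0$ there is $C=C(\psi,t_0)$ with the following property. If $F:[0,\infty)\to[0,\infty]$ is Borel and $A(t):=\int_0^t\E F(O_s)\,ds$, then
$$
C^{-1}(1\wedge\lambda^2)A(t)\le A(\lambda t)\le C(\lambda^{\gamma_1}\vee\lambda^2)A(t),\qquad \lambda>0,\ 0<t\le t_0.
$$
\end{lemma}
\pf The function $k(t):=\int_0^\infty\nu(t+s)F(s)\,ds$ is decreasing. So $K(t):=\int_0^tk(s)\,ds$ satisfies
\begin{equation}\label{e:K}
(1\wedge\lambda)K(t)\le K(\lambda t)\le(1\vee\lambda)K(t).
\end{equation}
By \eqref{e:overshoot}, $A(t)=\int_{[0,t]}K(t-v)V(dv)$. This lies between $K(t/2)V(t/2)$ and $K(t)V(t)$, so $A(t)\asymp K(t)/\psi(1/t)$ for all $t>0$. By concavity of $\psi$, the function $1/\psi(1/t)$ also satisfies \eqref{e:K}. This gives the lower bound, and the upper bound for $\lambda\ge1$. For $\lambda<1$, use $K(\lambda t)\le K(t)$ and the bound $\psi(1/t)\le c\lambda^{\gamma_1}\psi(1/(\lambda t))$ from \eqref{e:scaling}. \qed

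\section{Estimates of harmonic functions by exit times}\label{s:exit}

In this section $D$ is an arbitrary open set, $Q\in\R^d$, $\theta\in(0,1)$ and $0<r\le M$. Constants depend only on $d,\phi,\psi,\theta$ and $M$. We write
$$
B:=B(Q,r),\qquad B':=B(Q,\theta r),\qquad \tau:=\tau_{D\cap B},\qquad \tau':=\tau_{D\cap B'},
$$
$$
q:=\tfrac12\Pi(2r)\asymp1/\Phi(r),\qquad w(y):=j(|y-Q|+r)\1_{\{y\notin B'\}}.
$$
The following lemma is about $Z$ alone.

\begin{lemma}\label{l:stop}
Let $x\in D\cap B'$. Let $u\ge0$ be a Borel function on $[0,\infty)\times\R^d$ with $u(t,y)=0$ for $y\notin D$, and put $a(t):=\int u(t,y)w(y)\,dy$. Then
\begin{equation}\label{e:stop-low}
\E_xu(\tau',Z_{\tau'})\ge\int_0^\infty\P_x(\tau'>t)\,a(t)\,dt.
\end{equation}
Moreover, there is a stopping time $\sigma$ of $Z$ such that $\sigma\le\tau$ $\P_x$-a.s.\ and
\begin{equation}\label{e:stop-up}
\E_xu(\sigma,Z_\sigma)\le C\int_0^\infty\big(\P_x(\tau>t)+qe^{-qt}\,\E_x\tau\big)\,a(t)\,dt.
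\end{equation}
\end{lemma}
\pf We may take $Q=0$. For $z\in B'$ we have $j(|y-z|)\ge w(y)$. So \eqref{e:stop-low} follows by applying \eqref{e:levy}, with $S=\tau'$, to the jumps that land outside $B'$.

Let $\rho(z):=r-|z|$, and let $\beta\in(0,1/2]$ be a constant chosen below. Call a jump from $z\in B$ to $y$ \emph{long} if $|y-z|>\beta\rho(z)$. Let $\xi$ be the time of the first long jump that lands outside $B'$, and put $\sigma:=\xi\wedge\tau_D$.

Fix a non-negative $C^2$ function $H_0$ on $B(0,1)$ that vanishes on $B(0,\theta)$ and equals $(1-|z|)^{-d-2}$ near the unit sphere. Then $H(z):=H_0(z/r)$ satisfies
\begin{equation}\label{e:H}
H=0\ \text{ on }B',\qquad 1+H\asymp(r/\rho)^{d+2}\ \text{ and }\ |\nabla^2H|\le c\rho^{-2}(1+H)\ \text{ on }B.
\end{equation}
We claim that $\sigma\le\tau$ a.s.\ and that
\begin{equation}\label{e:claim}
\E_x[H(Z_t);t<\sigma]\le cqe^{-qt}\,\E_x\tau,\qquad t>0.
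\end{equation}

For $z\in B$ put
$$
\sG H(z):={\rm p.v.}\int_{|y|\le\beta\rho(z)}\big(H(z+y)-H(z)\big)j(|y|)\,dy-\Pi(\beta\rho(z))H(z).
$$
By Taylor's formula, \eqref{e:H} and \eqref{e:Pi}, the integral is at most $c_1\beta^2(1+H(z))\Pi(\beta\rho(z))$, where $c_1$ does not depend on $\beta$. Choose $\beta$ so that $c_1\beta^2\le1/4$. Since $q\le\Pi(\beta\rho)/2$, we obtain
\begin{equation}\label{e:lyapunov}
(\sG+q)H\le\tfrac14(1-H)\,\Pi(\beta\rho)\le cq\qquad\text{on }B.
\end{equation}
The last inequality holds because $\rho\ge cr$ wherever $H<1$.

For large $n$, let $\tau_n$ be the exit time of $Z$ from the ball $\{\rho>r/n\}\supset B'$, and let $S:=t\wedge\tau_n\wedge\tau_D$. Take a non-negative $H_n\in C_c^2(\R^d)$ equal to $H$ on $\{\rho\ge r/(2n)\}$. On $\{S<\xi\}$ the point $Z_S$ lies in this set, because a jump at time $S$ either is not long or lands in $B'$. Dynkin's formula and \eqref{e:levy}, together with $H_n=0$ on $B'$, give
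\begin{align*}
\E_x\big[e^{q(S\wedge\xi)}H_n(Z_{S\wedge\xi})\big]&=\E_x\int_0^{S\wedge\xi}e^{qs}(\sL+q)H_n(Z_s)\,ds,\\
\E_x\big[e^{q\xi}H_n(Z_\xi);\xi\le S\big]&=\E_x\int_0^{S\wedge\xi}e^{qs}\int_{|y|>\beta\rho(Z_s)}H_n(Z_s+y)j(|y|)\,dy\,ds.
\end{align*}
(Long jumps do not accumulate while $Z$ stays in a compact subset of $B$, so $\xi$ is a jump time on $\{\xi\le\tau_n\}$.) Subtract the second identity from the first. By \eqref{e:lyapunov} and $S\le\tau$,
\begin{equation}\label{e:stopped}
\E_x\big[e^{qS}H(Z_S);S<\xi\big]=\E_x\int_0^{S\wedge\xi}e^{qs}(\sG+q)H(Z_s)\,ds\le cq\int_0^\infty e^{qs}\P_x(\tau>s)\,ds.
\end{equation}
By \eqref{e:tail}, $e^{qs}\P_x(\tau>s)\le\P_x(\tau>s/2)$, so the right-hand side is at most $cq\,\E_x\tau<\infty$.

On $\{\tau_n<\sigma,\ \tau_n\le t\}$ we have $S=\tau_n<\xi$ and $H(Z_S)\ge n^{d+2}$. Letting $t\to\infty$ in \eqref{e:stopped}, we get $\P_x(\tau_n<\sigma)\le cn^{-d-2}q\,\E_x\tau$. Hence, almost surely, $\sigma\le\tau_n$ for large $n$. In particular $\sigma\le\tau$, and on $\{t<\sigma\}$ we have $S=t<\xi$ for large $n$. So \eqref{e:claim} follows from \eqref{e:stopped} by Fatou's lemma.

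Finally, $u(\sigma,Z_\sigma)=0$ unless $\sigma=\xi$. For a long jump from $z\in B$ to $y\notin B'$, \eqref{e:j-shift} and \eqref{e:H} give
$$
j(|y-z|)\le c\,(r/\rho(z))^{d+2}j(|y-z|+2r)\le c\,(1+H(z))\,w(y).
$$
Thus, by \eqref{e:levy},
$$
\E_xu(\sigma,Z_\sigma)\le c\int_0^\infty\E_x[1+H(Z_t);t<\sigma]\,a(t)\,dt,
$$
and \eqref{e:stop-up} follows from the claim. \qed

\begin{thm}\label{t:moments}
There is $C=C(d,\phi,\psi,\theta,M)$ such that the following holds for every open set $D$, every $Q\in\R^d$ and every $r\in(0,M]$. For each $f\in\sH(Q,r)$ there is $N\in[0,\infty)$ such that, for all $x\in D\cap B(Q,\theta r)$,
$$
C^{-1}N\,\E_x\Big[1\wedge\Big(\frac{\tau_{D\cap B(Q,\theta r)}}{\Phi(r)}\Big)^{2}\Big]\le f(x)\le
CN\,\E_x\Big[1\wedge\Big(\frac{\tau_D}{\Phi(r)}\Big)^{\gamma_1}\Big].
$$
\end{thm}
\pf Replacing $(r,\theta)$ by $(\sqrt\theta\,r,\sqrt\theta)$ leaves $B'$ unchanged and changes $\Phi(r)$ by a bounded factor. So by Lemma \ref{l:regular} we may assume that $f$ is regular harmonic in $D\cap B$.

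Apply Lemma \ref{l:stop} to the function $u$ in \eqref{e:u}. By Lemma \ref{l:transfer}, the left-hand sides of \eqref{e:stop-low} and \eqref{e:stop-up} both equal $f(x)$. Also
\begin{equation}\label{e:F}
a(t)=\E F(O_t),\qquad\text{where}\quad F(s):=\int_Dw(y)P^D_sf(y)\,dy.
\end{equation}
With $A(t):=\int_0^ta(s)\,ds$, Tonelli's theorem turns the two bounds into
$$
\E_xA(\tau')\le f(x)\le c\,\E_xA(\tau)+cq\,\E_x\tau\int_0^\infty e^{-s}A(s/q)\,ds.
$$
Put $N:=A(\Phi(r))$ and use Lemma \ref{l:A} with $t=\Phi(r)$. The left inequality becomes the asserted lower bound, which also shows that $N<\infty$. With $X:=\tau/\Phi(r)$, the right inequality becomes
$$
f(x)\le cN\,\E_x[X^{\gamma_1}\vee X^2]+cN\,\E_xX\le cN\,\E_x[X^{\gamma_1}\vee X^2].
$$
By \eqref{e:tail}, $\E_x[X^2;X>1]\le c\,\P_x(X>1)$. Hence $f(x)\le cN\,\E_x[1\wedge X^{\gamma_1}]$, and it remains to note that $\tau\le\tau_D$. \qed

\section{Carleson estimate}\label{s:ce}

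\begin{thm}[Carleson estimate]\label{t:carleson}
Let $M>0$ and $\kappa\in(0,1)$. There is $C=C(d,\phi,\psi,\kappa,M)$ such that, for every open set $D$ and all $Q\in\R^d$, $r\in(0,M]$ and $f\in\sH(Q,r)$,
$$
f(x)\le Cf(x_0)\qquad\text{whenever }x\in D\cap B(Q,r/2)\text{ and }B(x_0,\kappa r)\subset D\cap B(Q,r).
$$
\end{thm}
\pf Use Theorem \ref{t:moments} with $\theta=1-\kappa/2$. The upper bound gives $f(x)\le cN$. Since $B(x_0,\kappa r/2)\subset D\cap B(Q,\theta r)$, the lower bound and \eqref{e:surv-low} give $f(x_0)\ge cN$. \qed

\begin{remark}{\rm
In \cite[Theorem 5.5]{KSV}, $D$ is bounded, $\kappa$-fat and satisfies an exterior volume condition. The proof there also uses harmonicity of $f$ in a ball about $x_0$ of radius comparable to $r$; we have put this into the statement. When $B(Q,r)\subset D$, Theorem \ref{t:carleson} with $\kappa=1/2$ is the Harnack inequality for $Y^D$.}
\end{remark}

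\section{Boundary Harnack principle in $C^{1,1}$ open sets}\label{s:bhp}

Let $D$ be a $C^{1,1}$ open set with characteristics $(R,\Lambda)$, not necessarily bounded. We first restate \eqref{e:surv-low} for $D$.

\begin{lemma}\label{l:survival}
There is $C_1=C_1(d,\phi,R,\Lambda)\in(0,1)$ such that, for $r\in(0,R]$ and $x\in D$,
$$
\P_x(\tau_{D\cap B(x,r/4)}>t)\ge C_1\Big(1\wedge\frac{\Phi(\delta_D(x))}{t}\Big)^{1/2},\qquad 0<t\le C_1\Phi(r).
$$
\end{lemma}
\pf Let $s:=(r/8)\wedge\Lambda^{-1}$, so that $s\asymp r$. At each boundary point, $D$ has an interior tangent ball of radius $s$. Hence $x$ lies in a ball $B\subset D$ of radius $s$ with $\delta_B(x)=\delta_D(x)\wedge s$. As $B\subset B(x,r/4)$, the claim follows from \eqref{e:surv-low}. \qed

\begin{thm}[Boundary Harnack principle]\label{t:bhp}
Suppose that $\gamma_1>1/2$. There is $C=C(d,\Lambda,R,\phi,\psi)$ such that, for all $Q\in\partial D$, $r\in(0,R]$ and $f\in\sH(Q,r)$,
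$$
\frac{f(x)}{\Phi(\delta_D(x))^{1/2}}\le C\,\frac{f(y)}{\Phi(\delta_D(y))^{1/2}},\qquad x,y\in D\cap B(Q,r/2).
$$
\end{thm}
\pf Use Theorem \ref{t:moments} with $\theta=3/4$ and $M=R$. Let $x\in D\cap B(Q,r/2)$. By Lemma \ref{l:survival},
$$
f(x)\ge cN\,\P_x\big(\tau_{D\cap B(x,r/4)}>C_1\Phi(r)\big)\ge cN\Big(\frac{\Phi(\delta_D(x))}{\Phi(r)}\Big)^{1/2}.
$$
By \eqref{e:surv-up},
$$
f(x)\le cN\int_0^1s^{\gamma_1-1}\,\P_x(\tau_D>s\Phi(r))\,ds\le cN\Big(\frac{\Phi(\delta_D(x))}{\Phi(r)}\Big)^{1/2}\int_0^1s^{\gamma_1-3/2}\,ds.
$$
The last integral is finite because $\gamma_1>1/2$. So $f(x)/\Phi(\delta_D(x))^{1/2}\asymp N/\Phi(r)^{1/2}$, and the right-hand side does not depend on $x$. \qed

\section{Failure of BHP when $\gamma\le1/2$}\label{s:failure}

The lower bound \eqref{e:stop-low} also yields the counterexample. As in \cite[Section 9]{KSV}, we use exterior data concentrated near $\partial D$.

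\begin{thm}\label{t:failure}
Let $\psi(\lambda)=\lambda^\gamma$ with $0<\gamma\le1/2$. Let $D$ be a bounded $C^{1,1}$ open set with characteristics $(R,\Lambda)$, and let $Q\in\partial D$ and $0<r\le R/3$. Then there is no constant $C$ such that
\begin{equation}\label{e:false}
f(x)g(y)\le Cg(x)f(y)\qquad\text{for all }f,g\in\sH(Q,r)\text{ and }x,y\in D\cap B(Q,r/2).
\end{equation}
\end{thm}
\pf Let $\eps>0$ be small. In this proof, constants may depend on $D$, $Q$ and $r$, but not on $\eps$. Put $U:=D\cap B(Q,r)$ and
$$
E:=\{y\in D:|y-Q|>2r,\ \eps/2<\Phi(\delta_D(y))<\eps\},\qquad I:=\int_\eps^1s^{-\gamma-1/2}\,ds.
$$
Since $d\ge2$, $\partial D$ has points outside $\overline{B(Q,2r)}$, so $E$ is a non-empty open set. Choose $x_\eps\in D\cap B(Q,r/2)$ with $\Phi(\delta_D(x_\eps))=\eps$. The functions
$$
f(x):=\P_x(Y^D_{\eta_U}\in E),\qquad g(x):=\P_x(Y^D_{\eta_U}\in D)
$$
are regular harmonic in $U$. We have $f\le g$, and $g$ does not depend on $\eps$.

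\smallskip\noindent
{\it Step 1: upper bounds.} Dynkin's formula for a smooth cut-off function, together with \eqref{e:Pi}, gives $\P_x(|Z_S-x|\ge s)\le c\,\E_xS/\Phi(s)$ for finite stopping times $S$ and $s\le r$. By \eqref{e:surv-up} and \eqref{e:tail},
\begin{equation}\label{e:mean}
\E_x[t\wedge\tau_D]\le c\,\Phi(\delta_D(x))^{1/2}(t\wedge1)^{1/2},\qquad 0<t\le\infty.
\end{equation}
If $Y^D_{\eta_U}\in D$, then $Z$ leaves $B(Q,r)$ before it leaves $D$. Taking $S=\tau_U$, we get
\begin{equation}\label{e:g}
g(x)\le c\,\Phi(\delta_D(x))^{1/2}/\Phi(r-|x-Q|),\qquad x\in U.
\end{equation}
In particular $f,g\in\sH(Q,r)$.

The process $Y^D$ jumps from $z\in U$ into $E$ at the rate $J(z):=\int_0^\infty P^D_t\1_E(z)\nu(t)\,dt$, where $\nu(t)=ct^{-1-\gamma}$. So $f(x)=\E_x\int_0^{\eta_U}J(Y^D_s)\,ds$ on $U$. Also $\E_z\eta_U\le\E_zV(\tau_D)\le c$. By symmetry of $Y^D$ and of $Z^D$,
$$
\int_Uf(x)\,dx=\int_UJ(z)\,\E_z\eta_U\,dz\le c\int_E\int_0^\infty\P_y(Z^D_t\in U)\,t^{-1-\gamma}\,dt\,dy.
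$$
For $y\in E$, the choice $S=t\wedge\tau_D$ and \eqref{e:mean} give $\P_y(Z^D_t\in U)\le c\,(t\wedge\sqrt{\eps t}\wedge\sqrt\eps)$. Since $\gamma\le1/2$ and $I\ge c$, it follows that
\begin{equation}\label{e:f-up}
\int_Uf(x)\,dx\le c|E|\big(\eps^{1-\gamma}+\sqrt\eps\,I+\sqrt\eps\big)\le c|E|\sqrt\eps\,I.
\end{equation}

\noindent
{\it Step 2: lower bound.} We use the notation of Section \ref{s:exit} with $\theta=3/4$. By Lemma \ref{l:transfer}, \eqref{e:stop-low} and \eqref{e:F},
\begin{equation}\label{e:f-low}
f(x)\ge\int_0^\infty\P_x(\tau'>t)\,\E F(O_t)\,dt,\qquad x\in D\cap B'.
\end{equation}
Let $t_1:=1\wedge C_1\Phi(r)$. For $y\in E$ we have $w\ge c$ on $D\cap B(y,r/4)$. By symmetry and Lemma \ref{l:survival},
$$
F(s)\ge\int_EP^D_sw(y)\,dy\ge c|E|\sqrt{\eps/s},\qquad \eps\le s\le t_1.
$$
Here $V(dv)=cv^{\gamma-1}dv$, so by \eqref{e:overshoot} the density of $O_t$ is $c\,t^\gamma s^{-\gamma}(t+s)^{-1}$. Thus, for $\sqrt\eps\le t\le t_1$,
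$$
\E F(O_t)\ge c|E|\sqrt\eps\,t^{\gamma-1}\int_\eps^ts^{-\gamma-1/2}\,ds
=c|E|\sqrt{\eps/t}\int_{\eps/t}^1s^{1/2-\gamma}\,\frac{ds}{s}\ge c|E|\sqrt{\eps/t}\;I.
$$
Indeed, the last integral is at least $I/2$, because $\eps/t\le\sqrt\eps$, the function $s^{1/2-\gamma}$ is non-decreasing, and $ds/s$ gives equal mass to $(\eps,\sqrt\eps)$ and $(\sqrt\eps,1)$. Now \eqref{e:f-low} and Lemma \ref{l:survival} show that $g\ge f>0$ on $D\cap B(Q,r/2)$, and that
\begin{equation}\label{e:f-log}
f(x_\eps)\ge c|E|\,\eps I\int_{\sqrt\eps}^{t_1}\frac{dt}{t}\ge c|E|\,\eps I\log(1/\eps).
\end{equation}

\noindent
{\it Step 3: conclusion.} Suppose that \eqref{e:false} holds. Take $x=x_\eps$ and integrate over $y\in D\cap B(Q,r/2)$. By \eqref{e:g} and \eqref{e:f-up},
$$
f(x_\eps)\le c\,g(x_\eps)\int_Uf(y)\,dy\le c|E|\,\eps I.
$$
For small $\eps$ this contradicts \eqref{e:f-log}. \qed

\begin{thebibliography}{99}
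\small

\bibitem{Ber} J. Bertoin, {\it L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BT} I. Bio\v{c}i\'c and B. Toaldo, Harmonic problems arising from continuous time random walks limit processes. arXiv:2505.14550.

\bibitem{Bog} K. Bogdan, The boundary Harnack principle for the fractional Laplacian. {\it Studia Math.} {\bf 123} (1997), 43--80.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes. {\it Probab. Theory Related Fields} {\bf 162} (2015), 155--198. arXiv:1307.0270.

\bibitem{BKK08} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. {\it Probab. Theory Related Fields} {\bf 140} (2008), 345--381.

\bibitem{BKK15} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 477--517.

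\bibitem{CS} L. Caffarelli and L. Silvestre, Regularity theory for fully nonlinear integro-differential equations. {\it Comm. Pure Appl. Math.} {\bf 62} (2009), 597--638.

\bibitem{CC} S. Cao and Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2410.20719.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes. {\it Proc. Lond. Math. Soc.} {\bf 109} (2014), 90--120. arXiv:1303.6449.

\bibitem{CKSV24} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Markov processes with jump kernels decaying at the boundary. arXiv:2403.00480.

\bibitem{CKSV26} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets. arXiv:2611.25564.

\bibitem{GPRSSV} J. Glover, Z. Pop-Stojanovic, M. Rao, H. \v{S}iki\'c, R. Song and Z. Vondra\v{c}ek, Harmonic functions of subordinate killed Brownian motion. {\it J. Funct. Anal.} {\bf 215} (2004), 399--426.

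\bibitem{KSV12} P. Kim, R. Song and Z. Vondra\v{c}ek, Uniform boundary Harnack principle for rotationally symmetric L\'evy processes in general open sets. {\it Sci. China Math.} {\bf 55} (2012), 2317--2333.

\bibitem{KSV19} P. Kim, R. Song and Z. Vondra\v{c}ek, Potential theory of subordinate killed Brownian motion. {\it Trans. Amer. Math. Soc.} {\bf 371} (2019), 3917--3969.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, On the boundary theory of subordinate killed L\'evy processes. {\it Potential Anal.} {\bf 53} (2020), 131--181. arXiv:1705.02595.

\bibitem{KSV23} P. Kim, R. Song and Z. Vondra\v{c}ek, On potential theory of Markov processes with jump kernels decaying at the boundary. {\it Potential Anal.} {\bf 58} (2023), 465--528.

\bibitem{SV06} R. Song and Z. Vondra\v{c}ek, Potential theory of special subordinators and subordinate killed stable processes. {\it J. Theoret. Probab.} {\bf 19} (2006), 817--847.

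\bibitem{SV08} R. Song and Z. Vondra\v{c}ek, On the relationship between subordinate killed and killed subordinate processes. {\it Electron. Commun. Probab.} {\bf 13} (2008), 325--336.

\end{thebibliography}

\end{document}
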